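# Non-terminating distributive laws and the Koszulness

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper starts from a theorem of Markl [16]. Let $\mathcal A=\langle U;S\rangle$ and $\mathcal B=\langle V;T\rangle$ be quadratic operads. Let $\mathcal C$ be their free product modulo a rule $d:V\bullet U\to U\bullet V$ which moves the generators of $\mathcal B$ past those of $\mathcal A$. If the natural map $\mathcal A\circ\mathcal B\to\mathcal C$ is bijective in weight three, it is bijective in all weights. If, in addition, $\mathcal A$ and $\mathcal B$ are Koszul, then so is $\mathcal C$.

The theorem has been extended to generators of any arity [14, §8.6], to filtered laws [8, 2], and to any characteristic [9]. The PBW criteria of Priddy [19], Hoffbeck [13] and Dotsenko–Khoroshkin [10] are close relatives. Guiraud–Hoffbeck–Malbos [12] and Malbos–Ren [15] freed them from monomial orders. All these results need a filtration, or at least the *termination* of the rewriting. Confluence without termination is studied in [4, 5], but we know of no criterion of Koszulness based on it.

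Termination is a real restriction. A distributive law in the sense of Beck [1] may be *two-sided*: it may send $V\bullet U$ also to $U\bullet U$ and $V\bullet V$, and then the rewriting can run in cycles. Conner and Goetz [6, 7] studied such laws for associative algebras. They proved Koszulness in some cases, for instance for quadratic twisted tensor products of free algebras, and showed that it fails in general. Drinfeld's deformation principle [18, Chapter 6] gives Koszulness for very general members of a flat family of algebras, but it does not locate the exceptions.

We replace termination by a bound on the coefficients along cycles. Take any number of arbitrary quadratic operads $\mathcal A_i$ and tie them together by a rule which is coherent in weight three. Suppose the geometric mean of the coefficients along every cycle is small, in the explicit sense of Lemma 2.3. We prove that normal forms then exist and are unique in all weights (Theorem 2.7). We also compute the bar homology of the resulting operad, which is **Koszul if and only if all the $\mathcal A_i$ are** (Theorem 5.2). The bound depends neither on the weight nor on the relations of the $\mathcal A_i$. Markl's theorem and the PBW criteria are cases with no cycles, and filtered laws follow by Proposition 5.3.

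For complex associative algebras presented by a rule alone we obtain more. It suffices that the rewriting be absolutely summable, and this gives the best possible constant, $1/3$. As applications we get two-sided laws between monomial operads, a two-sided law between any Koszul algebra and itself, and Koszul operads with no terminating quadratic presentation.

Two limitations remain. We do not claim that our constant for operads is optimal. Also, a rule may produce a composite of two generators of the same $\mathcal A_i$ only as a term of lower order, unless the relations of $\mathcal A_i$ are made part of the rule.

Three ideas are borrowed. The induction on the weight is that of Drinfeld's principle. The estimate of a Laplacian by local terms is in the spirit of Garland [11]. The counting of rewriting sequences comes from [3, 20] and from the algorithmic Lovász local lemma [17].

We treat algebras first and operads second.

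| | associative algebras | operads |
|---|---|---|
| Hypothesis on the rule | Definition 2.2(i) | Definition 2.2(iii) |
| Coherence | Theorem 2.4 | Theorem 2.7 |
| Koszulness | Theorem 5.1 | Theorem 5.2 |

Plan of the paper:

1. Basic notions
2. Distributive laws
3. Distributive laws and triples
4. Explicit computations and examples
5. Distributive laws and the Koszulness

## 1. Basic notions

The ground field $\mathbf k$ carries an absolute value. In the *Archimedean case*, $\mathbf k=\mathbb C$ with the usual one. In the *non-Archimedean case* the field is arbitrary, and the trivial absolute value is allowed. Extension of scalars does not affect our conclusions, so we take $\mathbf k$ complete.

Operads are symmetric or nonsymmetric. They are generated by a finite-dimensional graded collection $E$ in arities $1,\dots,a$. Associative algebras are the case $a=1$. The *weight* counts generators, and $\mathcal C_n$ is the part of weight $n$.

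**1.1. Monomials.** Fix a homogeneous basis of $E$. A *monomial* is a planar rooted tree with vertices labelled by basis elements. In the symmetric case its leaves are numbered, and the inputs of each vertex are ordered by their least leaves. Thus we regard symmetric operads as shuffle operads [10], which does not change their bar complexes. The root is at the bottom, and *edge* means internal edge.

An edge $e$ and its two ends determine a *quadratic monomial*. Inserting another quadratic monomial of the same arity in its place gives a new monomial, whose edges we identify with the old ones. This does not change the quadratic monomial at an edge having no vertex in common with $e$. The ideal generated by a space $R$ of quadratic relations is spanned by the insertions of elements of $R$. Koszul signs are absorbed in the coefficients.

**1.2. The bar complex.** A *state* of degree $j$ is an expression $m\otimes e_1\wedge\dots\wedge e_j$, where $m$ is a monomial and the $e_i$ are distinct edges of $m$, called *cut*. The differential $\partial$ removes one $e_i$ at a time, with alternating signs.

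The bar complex $K=K(\mathcal C)$ of $\mathcal C=\langle E;R\rangle$ is the span of the states modulo the insertions of $R$ at uncut edges. We write $[s]$ for the class of $s$. Our degree is one less than the usual bar degree.

We recall two standard facts [14, Chapter 6]. For a quadratic operad, $H_0(K)$ lies in weight 1 and $H_1(K)$ in weight 2. The operad is *Koszul* if, in each weight $n$, the homology of $K$ lies in degree $n-1$.

**1.3. Colours.** Let $\mathcal A_i=\langle U_i;S_i\rangle$, $1\le i\le r$, be quadratic operads, with $r\ge0$. Put
$$E=U_0\oplus U_1\oplus\dots\oplus U_r,\qquad S=S_1\oplus\dots\oplus S_r .$$
For $i\ge1$, the basis elements of $U_i$ have colour $i$. Those of $U_0$ are called *loose*, and each has a colour of its own.

A quadratic monomial is *inner* if both vertices have the same colour $i\in\{1,\dots,r\}$. We divide the other quadratic monomials into *good* and *bad* ones. Unless both vertices are loose, the class must depend only on the colours of the lower and the upper vertex. An edge is inner, good or bad according to its quadratic monomial.

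Contracting the inner edges of a monomial gives its *skeleton*. All monomials in an insertion of $S$ have the same skeleton, with the same good and bad edges.

A monomial is *normal* if it has no bad edge, and a state is *normal* if it has no uncut bad edge. Let $\mathcal N$ be the span of the normal monomials modulo the insertions of $S$.

In the *standard case*, $U_0=0$ and an edge is bad when the colour of its lower end exceeds that of its upper end. Then $\mathcal N=\mathcal A_1\circ\dots\circ\mathcal A_r$.

## 2. Distributive laws

**Definition 2.1.** A *rule* is a linear map $d$, preserving arity and degree, from the span of the bad quadratic monomials to the span of the good ones. Let $D$ be spanned by the elements $b-d(b)$, and put $\mathcal C=\langle E;S\oplus D\rangle$. The rule is *coherent* if the natural map $\xi:\mathcal N\to\mathcal C$ is injective in weight three.

A rule may change colours. In the standard case with $r=2$, coherent rules are the distributive laws of [16].

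A *step* $m\to m'$ at a bad edge replaces its quadratic monomial $b$ by a monomial occurring in $d(b)$. The coefficient of the step is the corresponding coefficient $c\ne0$. A *history* $h$ is a finite sequence of consecutive steps, and $c(h)$ is the product of their coefficients. A nonempty history with equal ends is a *cycle*. The rule *terminates* if it has no cycles.

Two histories are *equivalent* if they differ by exchanges of consecutive steps at edges with no common vertex [3]. Equivalent histories have the same ends, the same $|c(h)|$, and the same list of replacements at each edge.

A *strategy* chooses a bad edge in each non-normal monomial, or an uncut bad edge in each non-normal state. The strategy says where the next step occurs, and the lists say what it does. Hence
$$\text{equivalent histories which follow the same strategy are equal.}\tag{1}$$

**Definition 2.2.** (i) In the Archimedean case, $d$ is *summable* if in each weight the sum of $|c(h)|$ over the equivalence classes of histories is finite.

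(ii) In the Archimedean case, $d$ is *$\varepsilon$-contracting* if there is a positive function $\varphi$ on monomials such that, for each monomial $m'$ and each of its good edges $e$,
$$\sum_{m\to m'\text{ at }e}|c|\,\varphi(m)\le\varepsilon\,\varphi(m').$$

(iii) In the Archimedean case, $d$ is *contracting* if it is $\varepsilon_a$-contracting, where
$$\varepsilon_a=\frac1{5(a+1)^3(a+2)^2}.$$
In the non-Archimedean case, $d$ is *contracting* if there is a positive $\varphi$ with $|c|\varphi(m)<\varphi(m')$ for every step.

**Lemma 2.3.** *In the Archimedean case, suppose that each good monomial occurs in at most $N$ of the elements $d(b)$, and that $|c(h)|\le\rho^k$ for each cycle $h$ of length $k$, where $\rho>0$. Then $d$ is $N\rho$-contracting. In the non-Archimedean case, $d$ is contracting if $|c(h)|<1$ for each cycle. In both cases a terminating rule is contracting.*

**Proof.** Let $\varphi(m)$ be the maximum of $|c(h)|\rho^{-\text{length}(h)}$ over the histories ending at $m$, the empty one included. It exists, because deleting a cycle does not lower this number. Then $|c|\varphi(m)\le\rho\varphi(m')$ for each step. In the non-Archimedean case choose $\rho<1$ separately in each weight, where there are only finitely many simple cycles. ∎

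We take associative algebras first.

**Theorem 2.4.** *Let $\mathbf k=\mathbb C$, $a=1$ and $r=0$. Let $d$ be summable and coherent, and let $C$ be the algebra it defines. Then the normal words form a basis of $C$, and the Koszul complex of $C$ is exact in all positive weights.*

**Proof.** Monomials are now words, and edge $i$ joins the letters $i$ and $i+1$. Fix a strategy. By (1) and summability, the sum of $|c(h)|$ over the histories of length $k$ which follow it tends to zero. So in $C$ each word equals
$$\sum_h c(h)\cdot(\text{end of }h),\tag{2}$$
summed over the histories which follow the strategy from that word to a normal word. In particular the normal words span $C$.

If $d(b)=\sum_g c_{bg}\,g$, the dual algebra $C^!$ has the relations $g^*+\sum_b c_{bg}\,b^*$. These form a rule with good and bad interchanged. Up to sign, its histories are those of $d$ read backwards. Fix a strategy for it as well. By (2), $C^!$ is spanned by the duals of the *bad words*, those with all edges bad.

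The number
$$\dim C_3-\dim C^!_3=(\dim E)^3-2\dim E\,\dim D$$
is the same as for $d=0$. So coherence makes both spanning sets bases in weights $\le3$.

Suppose they are bases in weights $<n$, where $n\ge4$. In weight $n$ the Koszul complex is
$$0\to M_0\to M_1\to\dots\to M_n\to0,\qquad M_i=C_i\otimes(C^!_{n-i})^* .$$
For any quadratic algebra it is exact at $M_0,M_1,M_{n-1},M_n$, which also settles the weights $\le 3$. Let $Y_i$ be the span of the words of length $n$ whose edges $<i$ are good and whose edges $\ge i$ are bad. By induction, $M_i=Y_i\oplus Y_{i+1}$ for $1\le i\le n-1$.

We claim that for $1\le i\le n-2$ the component $Y_{i+1}\to Y_{i+1}$ of the differential $M_i\to M_{i+1}$ is invertible.

Take a word $uv\in Y_{i+1}$, with $u$ of length $i$. Its differential is a sum over letters $w$ and bad words $v'$. The summand is the expansion (2) of $uw$, followed by $v'$, multiplied by the coefficient of $v^*$ in the expansion of $(wv')^*$.

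If $wv'$ is a bad word, only $wv'=v$ contributes, and this gives the identity. Otherwise $wv'$ has edge $i+1$ good, and the summand lies in $Y_{i+2}$ unless $uw$ has to be rewritten. So our component is $1+T$, where $T$ is a sum of terms $\pm c(h)$ and each $h$ consists of two runs:

- a *right run* at edges $\ge i+1$, which ends with a step at edge $i+1$ and, read backwards, follows the dual strategy;
- then a *left run* at edges $\le i$, which starts with a step at edge $i$ and follows the strategy.

The terms of $T^j$ are concatenations of $j$ such pairs. We show that all these terms, for all $j$, are pairwise inequivalent. Edges $i$ and $i+1$ share a letter, so the order of the steps at these two edges is an invariant of equivalence. It determines $j$ and the letter $w$ left by each right run. As in (1), the left runs are then recovered one by one from the initial word. The right runs are recovered one by one, backwards, from the final word.

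Hence $\sum_j(-T)^j$ converges absolutely, which proves the claim.

The map $M_i\to M_{i+1}$ therefore has rank at least $\dim Y_{i+1}$. The ranks of the two maps meeting at $M_{i+1}$ add up to at most $\dim Y_{i+1}+\dim Y_{i+2}$. Since $n\ge4$, all these bounds are equalities, and the complex is exact. It follows that $\dim C^!_n=\dim Y_1$ and $\dim C_n=\dim Y_n$, which completes the induction. ∎

**Lemma 2.5.** *For $a=1$, a $\frac13$-contracting rule is summable.*

**Proof.** Let $i_1,\dots,i_k$ be the edges used by a history. Exchanging steps, we may assume $i_{l+1}\le i_l+1$ for all $l$. Also $i_{l+1}\ne i_l$, since an edge is good just after a step at it.

For a fixed sequence of edges and a fixed end $m$, the sum of $|c(h)|\varphi(\text{start of }h)$ is at most $3^{-k}\varphi(m)$. The admissible sequences are counted by powers of the matrix with entries 1 for $j\le i+1$, $j\ne i$, and 0 elsewhere. Its spectral radius is less than 3, because
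$$\sum_{1\le j\le i+1,\ j\ne i}2^j<3\cdot2^i .$$ ∎

**2.6.** We turn to operads, with $r$ arbitrary. Let $K'\subset K(\mathcal C)$ be the subcomplex spanned by the classes of the states having a good edge or an uncut bad edge, and put $L=K/K'$.

Every insertion of $D$ at an uncut edge consists of such states. So $L$ does not depend on $d$. It is the direct sum, over the skeleta with all edges bad, of the tensor products of the complexes $K(\mathcal A_i)$ at the contracted vertices, in the appropriate arities. Each summand is shifted by the number of edges of its skeleton.

The Künneth formula and 1.2 give two facts:
$$H_1(L)=0\ \text{ in weights}\ge3,\qquad H_2(L)=\bigoplus_iH_2(K(\mathcal A_i))\ \text{ in weights}\ge4.\tag{3}$$

**Theorem 2.7.** *If $d$ is contracting and coherent, then $\xi:\mathcal N\to\mathcal C$ is an isomorphism and $K'$ is acyclic.*

The proof takes up the rest of this section. Each step uses two vertices and creates two. Call a history *connected* if every step after the first uses a vertex created earlier. Let $g(m)$ be the number of good edges of $m$. The encoding in the next lemma is a variant of that in [20].

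**Lemma 2.8.** *Let $d$ be $\varepsilon$-contracting and put $z=(a+1)^3(a+2)^2\varepsilon$. Summing over the classes of connected histories of length $k\ge1$ which end at $m$, we have*
$$\sum|c(h)|\,\varphi(\text{start of }h)\le\frac{g(m)\,\varphi(m)\,z^k}{a+1}.$$

**Proof.** Mark each created vertex by the edge at which it was created, and leave the original vertices unmarked. A vertex has at most $a+2$ possible markings. The marking of the end of a history depends only on its class.

First fix a marking of $m$, and sum over all classes of length $k$, connected or not, which produce it. We claim that the sum is at most $((a+2)^2\varepsilon)^k\varphi(m)$. This is clear for $k=0$.

For $k\geq1$ the sum is empty unless some edge $e$ has both ends marked by $e$. Fix such an edge. In each of our histories these two ends were created by one step and not used afterwards. That step can therefore be moved to the end. Removing it leaves a history of length $k-1$, with at most $(a+2)^2$ possible markings of the two restored vertices. The claim follows by induction and Definition 2.2(ii).

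For a connected history the marked vertices form a connected set with at most $k+1$ elements. This set contains a good edge with both ends marked by that edge, and there are at most $g(m)$ choices for the edge. The set is traced by a walk of length $2k$ from the lower end of the edge, which gives at most $(a+1)^{2k}$ choices. The remaining marks give at most $(a+1)^{k-1}$ choices. Multiplying these bounds proves the lemma. ∎

From now on $d$ is contracting, so $z=1/5$ in the Archimedean case. We fix a strategy on states. Steps on a state are made at uncut edges only.

**Lemma 2.9.** *Let $t$ be a state with exactly one uncut bad edge. Every history starting at $t$ is connected, and $[t]$ is given by the convergent sum (2). The map $\xi$ is surjective.*

**Proof.** An edge with two original ends still has its original class. So after the first step, every uncut bad edge has a created end. This gives connectedness.

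In the Archimedean case, (1) and Lemma 2.8 show that the remainder after $k$ rounds of rewriting tends to zero. In the non-Archimedean case there are finitely many steps in a given weight, so $|c(h)|$ tends to zero uniformly with the length of $h$. This gives (2).

Grafting two normal monomials produces at most one bad edge. Surjectivity follows by induction on the weight. ∎

**Lemma 2.10.** *If $\xi$ is an isomorphism in weights $<n$, then $H_j(K')=0$ in weight $n$ for all $j\ge2$.*

**Proof.** We *select* some good edges of each monomial. In the Archimedean case select all of them. In the non-Archimedean case select one, if there is any, in a way which depends only on the skeleton. Let $\chi_s$ be the indicator function of the selected edges of a state $s$, and $\nu(s)$ their number. On the span of all states put
$$\tilde\sigma s=\sum_f\chi_s(f)\,f\wedge s,\qquad\text{so that}\qquad(\partial\tilde\sigma+\tilde\sigma\partial)s=\nu(s)\,s .$$

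For $j\ge1$, the cut edges divide a state of degree $j$ into pieces of weight $<n$. So $K_j$ is the span of the normal states modulo the insertions of $S$ at uncut edges. These insertions preserve skeleta. Hence the formula $\sigma[s]=[\tilde\sigma s]$, for normal $s$, defines a map $\sigma:K_j\to K'_{j+1}$.

For $j\ge2$ consider $\Delta=\partial\sigma+\sigma\partial$ on $K'_j$. It maps cycles to boundaries. If it is invertible, it is bijective on the finite-dimensional space of cycles, and then $H_j(K')=0$. So it suffices to prove that $\Delta$ is surjective.

For any state $t$ of positive degree put $\Theta(t)=\sigma[t]-[\tilde\sigma t]$. This vanishes if $t$ is normal. For a normal state $s$ of degree $j$,
$$\Delta[s]=\nu(s)[s]+\Theta(\partial s).\tag{4}$$
A term of $\partial s$ contributes only if it uncuts a bad edge, and then it has exactly one uncut bad edge.

Suppose that rewriting a state $t$ at an uncut bad edge $e$ gives $\sum c\,t'$. Then $[t]=\sum c\,[t']$, and $[f\wedge t]=\sum c\,[f\wedge t']$ for each $f\ne e$. Since $\chi_t(e)=0$, we obtain
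$$\Theta(t)=\sum_{t'}c\,\Big(\Theta(t')+\sum_f\big(\chi_{t'}(f)-\chi_t(f)\big)\,[f\wedge t']\Big).\tag{5}$$
In the Archimedean case, $\chi_{t'}(f)=\chi_t(f)$ unless $f$ equals $e$ or shares a vertex with it.

Iterate (5) along the strategy, and expand each $[f\wedge t']$ by (2). All histories that arise are connected, and the remainders tend to zero as in Lemma 2.9. We get
$$\Theta(\partial s)=\sum_{s'}\Omega(s,s')\,[s'],$$
where $s'$ runs over the normal states of degree $j$ with a good edge. The entry $\Omega(s,s')$ is a sum of terms $\pm c(h)$, each obtained as follows:

1. uncut a bad edge $e$ of $s$;
2. follow the strategy for $l\ge1$ steps;
3. cut an edge $f$;
4. follow the strategy until the normal state $s'$ is reached.

Here $h$ is the whole history, of length $k\ge l$.

Consider the Archimedean case. Fix $s'$ and the class of $h$. The class determines the monomial of $s$. It also determines $e$, the edge of the only step which uses two original vertices. There are $k$ choices for $l$. The edge $f$ has a created end in $s'$, so there are at most $(a+1)(k+1)$ choices for it. These data determine the cut edges of $s$, and then, as in (1), the whole term. Lemma 2.8 now gives
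$$\sum_s\varphi(s)\,|\Omega(s,s')|\le g(s')\varphi(s')\sum_{k\ge1}k(k+1)5^{-k}=\tfrac{25}{32}\,\nu(s')\varphi(s').$$
So the matrix $\nu+\Omega$, indexed by the normal states with a good edge, is strictly diagonally dominant for the weights $\varphi$. It is therefore invertible.

In the non-Archimedean case $\nu=1$, and the ultrametric inequality gives $\varphi(s)|\Omega(s,s')|<\varphi(s')$. Again $\nu+\Omega$ is invertible.

The classes of these states span $K'_j$. By (4), $\Delta$ is surjective. ∎

**Proof of Theorem 2.7.** Both assertions are immediate in weights $\le2$. Let $n\ge3$, and assume that $\xi$ is an isomorphism in weights $<n$. We work in weight $n$.

For the zero rule the bar complex is spanned, in every degree, by the normal states modulo $S$. Its subcomplex $K'$ is contracted by cutting one good edge chosen in each skeleton. So its Euler characteristic is that of $L$. In positive degrees it has the same dimensions as $K$. Thus $K'$ has Euler characteristic $\dim\mathcal C_n-\dim\mathcal N_n$.

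Since $H_1(L)=0$ and $H_0(K)=0$, we have $H_0(K')=0$. With Lemma 2.10 this gives
$$\dim H_1(K')=\dim\mathcal N_n-\dim\mathcal C_n .\tag{6}$$

For $n=3$ the right-hand side vanishes, by coherence and Lemma 2.9.

For $n\ge4$ consider the exact sequence
$$H_2(K)\to H_2(L)\to H_1(K')\to H_1(K)=0 .$$
By (3), each class in $H_2(L)$ comes from the complexes $K(\mathcal A_i)$, which map to $K$. So the first arrow is onto, and the left-hand side of (6) vanishes.

In both cases $K'$ is acyclic, and the surjection $\xi$ is bijective in weight $n$. ∎

## 3. Distributive laws and triples

Let $\mathcal A=\langle U;S\rangle$ and $\mathcal B=\langle V;T\rangle$ be quadratic operads. Write $V\bullet U$ for the span of the quadratic monomials with lower vertex in $V$ and upper vertex in $U$. A weight-preserving distributive law $\mathcal B\circ\mathcal A\to\mathcal A\circ\mathcal B$ in the sense of Beck restricts to a map of collections
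$$d:V\bullet U\longrightarrow\mathcal A_2\oplus(U\bullet V)\oplus\mathcal B_2 ,\tag{7}$$
where the subscripts denote weights. For the laws of [16], the first and third components vanish.

We now go in the opposite direction. Let $\mathbf k=\mathbb C$, and let $\mathcal A$ and $\mathcal B$ be *monomial*, that is, let $S$ and $T$ be spanned by monomials. Given a map (7), let $\mathcal C$ be the free product of $\mathcal A$ and $\mathcal B$ modulo the relations $b=d(b)$.

For each basis monomial of the target of (7), add the absolute values of its coefficients in all the $d(b)$. Let $\alpha,\beta,\gamma$ be the largest of these sums in $\mathcal A_2$, $U\bullet V$, $\mathcal B_2$ respectively.

**Theorem 3.1.** *Suppose that $\beta\le\varepsilon$ and $\alpha\gamma\le\varepsilon^2$, where $\varepsilon=1/3$ for algebras and $\varepsilon=\varepsilon_a$ for operads. If $\mathcal A\circ\mathcal B\to\mathcal C$ is injective in weight three, then it is an isomorphism. The composite $\mathcal B\circ\mathcal A\to\mathcal C\cong\mathcal A\circ\mathcal B$ is then a distributive law of the associated triples extending $d$.*

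**Proof.** Let all generators be loose. Declare bad the monomials of $V\bullet U$, $S$ and $T$, and send those of $S$ and $T$ to zero. Then $\mathcal N=\mathcal A\circ\mathcal B$.

Choose $\lambda>0$ with $\alpha\le\varepsilon\lambda$ and $\gamma\lambda\le\varepsilon$. Put $\varphi(m)=\lambda^{u(m)}$, where $u(m)$ counts the vertices labelled from $U$. This shows that the rule is $\varepsilon$-contracting. Now apply Theorem 2.4 with Lemma 2.5, or Theorem 2.7.

Thus $\mathcal A\circ\mathcal B$ is an operad containing $\mathcal A$ and $\mathcal B$ as suboperads, and composing these two inclusions gives its identity map. By [1], such a structure is the same as a distributive law. ∎

## 4. Explicit computations and examples

**Example 4.1.** Consider the standard case with $r=2$. Let $I(m)$ be the number of pairs formed by a vertex of colour 2 and a vertex of colour 1 above it. Every step lowers $I$ [16]. So every such rule terminates, and it is contracting over any field.

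**Example 4.2.** Let $C(t)$ be the complex algebra generated by $p,y,x,q$, with the relations
$$px=pq=yq=0,\qquad yx=t\,(x^2+xy+y^2).$$
This is a rule (7) between the free algebras on $U=\{x,q\}$ and $V=\{p,y\}$. It is $|t|$-contracting, with $\varphi=1$. For $t\neq0$ it has the cycle $yxx\to yyx\to yxx$.

No word of length three has two bad edges, and this is the only simple cycle in weight three. So the cubic relations are indexed by the non-normal words, and their matrix on these words has determinant $1-t^2$. The rule is therefore coherent for $t^2\ne1$.

Now let $n\ge4$ and
$$t=t_n=\frac1{1+2\cos\frac{2\pi}{n+1}} .$$
These numbers decrease to $1/3$. Define
$$(x_1,y_1)=(0,1),\qquad(x_{i+1},y_{i+1})=\big(t(x_i+y_i),\ y_i-tx_i\big).$$
An equivalent recurrence appears in [7, §3]. Its matrix has trace $1+t$ and determinant $t(1+t)$, so no vector $(x_i,y_i)$ is zero. With $\theta=\pi/(n+1)$ we have $4\cos^2\theta=(1+t)/t$. Solving the recurrence shows that $y_i$ is proportional to $(t+t^2)^{i/2}\sin(i+1)\theta$. Hence $y_n=0$.

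Define a functional on the words $p\,w\,q$, with $w$ of length $n$ in $x,y$, by giving the $i$-th letter of $w$ the value $x_i$ or $y_i$ and multiplying. Extend it by zero to all other words. It is nonzero. It kills the ideal of relations, by the recurrence and by $x_1=y_n=0$. But no word $p\,w\,q$ is normal. So the normal words do not span $C(t_n)$.

**Example 4.3.** Let $\mathcal P(t)$ be the operad of Poisson algebras with two linear operators $x,y$ such that
$$[xf,g]=0,\qquad y(fg)=0,\qquad yx=t\,(x^2+xy+y^2).$$
Here $\mathcal A_1=\mathit{Com}$, $\mathcal A_2=\mathit{Lie}$, and $x,y$ are loose. An edge is bad if its lower end is the bracket or $y$, and its upper end is the product or $x$.

The Leibniz steps lower $I(m)$, and the other steps preserve it. Taking $\varphi=\delta^{I}$ with $\delta$ small shows that the rule is contracting for $|t|\le\varepsilon_2$.

The cubic relations are homogeneous in the number of unary operations. With none we have the Poisson operad, which is coherent [16]. With three, the computation of Example 4.2 applies. With one or two the rewriting terminates, and the only ambiguities are:

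- $[xf,xg]$ and $[fg,xh]$;
- the Jacobi identity with an argument $xf$;
- $y$ applied to the associativity relation.

Each of these reduces to zero in every way. So the rule is coherent for $t^2\ne1$.

## 5. Distributive laws and the Koszulness

For algebras, Theorem 2.4 and Lemma 2.5 give the following. Over $\mathbb C$ it extends the quadratic criteria of [19] and [12], since a terminating rule has finitely many histories in each weight.

**Theorem 5.1.** *A complex associative algebra presented by a coherent summable rule is Koszul. In particular this holds for every coherent $\frac13$-contracting rule.*

The next statement is our main result.

**Theorem 5.2.** *Let $\mathcal A_1,\dots,\mathcal A_r$ be arbitrary quadratic operads, and let $d$ be a coherent contracting rule. Then $K(\mathcal C)\to L$ is a quasi-isomorphism. The operad $\mathcal C$ is Koszul if and only if every $\mathcal A_i$ is Koszul. In the standard case,*
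$$\mathcal C\cong\mathcal A_1\circ\dots\circ\mathcal A_r,\qquad H(\mathrm B\,\mathcal C)\cong H(\mathrm B\mathcal A_r)\circ\dots\circ H(\mathrm B\mathcal A_1),$$
*where $\mathrm B$ is the usual bar construction.*

**Proof.** The first assertion is the acyclicity of $K'$ (Theorem 2.7).

If all the $\mathcal A_i$ are Koszul, the Künneth formula places the homology of each summand of $L$ in the degree where all edges are cut. So $\mathcal C$ is Koszul. Conversely, each $K(\mathcal A_i)$ is a direct summand of $L$.

In the standard case the skeleta with all edges bad are those whose colours decrease upwards. This gives the last formula. ∎

These isomorphisms respect the symmetric groups if $d$ does. By Example 4.1, the case $r=2$ contains Markl's theorem. The case $r=0$ with a terminating rule is the PBW criterion of [13, 10, 15].

The usual filtration argument [18, Chapter 4] lets us add arbitrary terms of lower order. Give the colours integer *heights*, and let the height of a monomial be the sum over its vertices.

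**Proposition 5.3.** *Let the $\mathcal A_i$ be Koszul, and let $d$ be contracting and preserve heights. Let $\mathcal C'=\langle E;R'\rangle$ be a quadratic operad such that the parts of greatest height of the elements of $R'$ span $S\oplus D$. If $\dim\mathcal C'_3=\dim\mathcal N_3$, then $\mathcal C'$ is Koszul and $\operatorname{gr}\mathcal C'\cong\mathcal C$.*

**Proof.** We have surjections $\mathcal N\to\mathcal C\to\operatorname{gr}\mathcal C'$. They are bijective in weights $\le3$, so $d$ is coherent and $\mathcal C$ is Koszul.

Suppose they are bijective in weights $<n$, where $n\ge4$. In weight $n$, the truncated complex $K_{\ge1}(\mathcal C')$ is filtered, with associated graded $K_{\ge1}(\mathcal C)$. The homology of the latter lies in degrees $1$ and $n-1$, which are not adjacent. So the spectral sequence degenerates.

Thus $K(\mathcal C')$ has no homology in degrees $2,\dots,n-2$. In degree 1 the two truncated complexes have homology $\mathcal C'_n$ and $\mathcal C_n$, so these have equal dimension. ∎

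Giving height 1 to $U$ and height 0 to $V$ recovers the criterion for filtered laws [8, 9].

**Corollary 5.4.** *The composites in Theorem 3.1 are Koszul. Moreover, the relation space of every complex quadratic monomial operad has a Euclidean neighbourhood in which each operad with the same dimension in weight three is Koszul.*

**Proof.** The first claim follows from Theorems 5.1 and 5.2. For the second, a nearby relation space is given by a rule with small coefficients, which is contracting with $\varphi=1$. The map $\xi$ is surjective, so equality of dimensions in weight three gives coherence. ∎

Changing the absolute value gives a result for large coefficients as well.

**Corollary 5.5.** *Let $d_t$ be a rule whose coefficients are polynomials in $t$ with integer coefficients, and suppose that $d_0$ terminates. Let $t\in\mathbb C\setminus\{0\}$ be such that $1/t$ is not an algebraic integer. If $d_t$ is coherent for this value of $t$, the conclusions of Theorems 2.7 and 5.2 hold for it.*

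**Proof.** There is a non-Archimedean absolute value on $\mathbb C$ with $|t|<1$. All coefficients then have absolute value at most 1. Each cycle contains a step absent from $d_0$, whose coefficient is divisible by $t$. Apply Lemma 2.3. ∎

**Example 5.6.** The algebra $C(t)$ is Koszul for $|t|\le1/3$, and the operad $\mathcal P(t)$ is Koszul for $|t|\le\varepsilon_2$. Both are Koszul whenever $1/t$ is not an algebraic integer.

Neither is Koszul for $t=t_n$. To see this, grade $C(t)$ by the words obtained on replacing $x$ and $y$ by a single letter $*$. For $t^2\ne1$ we have $C(t)^!_3=0$. If $C(t)$ is Koszul, its bar complex is therefore acyclic in weights $\ge3$.

Euler characteristics then determine, by induction, the dimensions of the components of types $*^k$, $p*^k$, $*^kq$ and $p*^kq$, independently of $t$. The component of type $p*^nq$ is zero for $t=0$. By Example 4.2 it is nonzero for $t=t_n$. So $C(t_n)$ is not Koszul, and **the constant $1/3$ in Theorem 5.1 is the best possible**.

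For $k\ge1$ the same four types of components are direct summands of $K(\mathcal P(t))$. They are spanned by the states on $wf$, $[wf,g]$, $w(fg)$ and $[w(fg),h]$, with $w$ a word of length $k$ in $x,y$. So $\mathcal P(t_n)$ is not Koszul either.

These families are out of reach of terminating presentations. Consider the set of $t$ for which $\mathcal P(t)$ is presented, in some basis of generators, by a coherent terminating rule with $r=0$. Termination depends only on which coefficients are nonzero, so this set is constructible by Chevalley's theorem. It misses the infinitely many $t_n$, so it is finite. Hence, with finitely many exceptions, the Koszul operads $\mathcal P(t)$ have no such presentation, and in particular no quadratic Gröbner basis. The same holds for $C(t)$.

**Example 5.7.** Let $A=\langle U;S\rangle$ be any complex Koszul algebra, and let $|\alpha\gamma|\le1/9$. Let $C$ be generated by $U\otimes\operatorname{Span}(x,y)$, with the relations
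$$S\otimes xx,\qquad S\otimes yy,\qquad U^{\otimes2}\otimes(yx-\alpha\,xx-\gamma\,yy).$$
Then $C$ is a Koszul twisted tensor product of two copies of $A$. The law is two-sided when $\alpha\gamma\neq0$.

By Backelin's criterion [18, Chapter 2, Theorem 4.1], $U^{\otimes n}$ has a basis such that each subspace $U^{\otimes i-1}\otimes S\otimes U^{\otimes n-i-1}$ is spanned by a part of it. Call edge $i$ *tight* for a basis vector lying in this subspace. In weight $n$, both the map $A\otimes A\to C$ and the Koszul complex of $C$ split along this basis. Each summand depends only on its set of tight edges.

Every such set occurs for the monomial algebra $\mathbb C\langle u,v\rangle/(u^2,v^2)$, so it suffices to treat that algebra. Its rule satisfies the inequalities of Theorem 3.1, with $\beta=0$. At a tight edge only $xy$ survives, and we check coherence case by case.

- With no tight edge, the four normal words span a space of dimension at least $8-4$, so they are independent.
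- With only the second edge tight, the only normal word is $xxy$. It is detected by the functional equal to $1$ on $xxy$, to $\alpha$ on $yxy$, and to zero elsewhere, which kills the relations. The case of the first edge is symmetric.
- With both edges tight, there is no normal word.

Theorem 3.1 and Corollary 5.4 now apply.
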